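# Optimal Small Models for Åqvist's Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rozplokhas showed that non-theorems of Åqvist's logics **E**, **F**, **F+(CM)** and **G** have countermodels of quadratic size. We determine the worst-case size of a smallest countermodel exactly, for each logic and every number $n$ of modal subformulas. It is $\lfloor (n+2)^2/4\rfloor$ for **F**, $\lfloor (n+1)^2/4\rfloor+1$ for **F+(CM)** and (when $n\ge4$) for **E**, and $n+1$ for **G**. We also replace the product of the numbers of falsifying worlds and conditions in the earlier bounds by a sum, whose second term depends only on the number of conditions and is again exact. Quadratic growth in the length of the formula is unavoidable for the first three logics. The linear bound extends to interval orders, so theoremhood in Parent's logic **F+(DR)** is co-NP-complete.

## 1 Introduction

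Following Hansson [4], a conditional obligation $\bigcirc(\gamma\mid\alpha)$ is taken to say that the best $\alpha$-worlds satisfy $\gamma$. Different assumptions about betterness lead to Åqvist's logics **E**, **F** and **G** [1] and to the intermediate logic **F+(CM)** [8]; see [9] for a survey. More recently Parent [10] axiomatized the logic **F+(DR)** of interval orders and proved that it has the finite model property and is decidable.

A basic question about such a logic is how many worlds are needed to refute a non-theorem. The constructions of Friedman and Halpern [3] give polynomially many for **F+(CM)** and linearly many for **G**. Polynomial countermodels for **E** can be extracted from a hypersequent calculus [2]. Rozplokhas [11] gave quadratic constructions for all four Åqvist logics and thereby settled the complexity of **F**. These constructions have since been used in SMT-based reasoning, including the search for minimal countermodels [5, 6].

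The bounds of [11] depend on two parameters: the number $c$ of conditions (antecedents of obligations) in the formula, and the number $f$ of formulas that need a falsifying world. Each falsifying world receives its own block of up to $c$ further worlds. This gives at most $(c+1)f+3c$ worlds for **E**, $(c+1)f+c$ for **F**, and $(c+1)f$ for **F+(CM)** and **G**. We know of no matching lower bounds in the literature.

Here we find the optimal bounds, both in terms of the number $n$ of modal subformulas and in the additive form $f+A(c)$. They are shown in Fig. 1.

| Logic $\mathcal L$ | Worlds in total, $N_{\mathcal L}(n)$ | Worlds beyond the $f$ falsifying ones, $A_{\mathcal L}(c)$ |
|---|---|---|
| **E** | $\max\{\lfloor (n+1)^2/4\rfloor+1,\ \lfloor 3(n+1)/2\rfloor\}$ | $\max\{\lfloor c^2/4\rfloor,\ 2c\}$ |
| **F** | $\lfloor (n+2)^2/4\rfloor$ | $\lfloor c^2/4\rfloor+c$ |
| **F+(CM)** | $\lfloor (n+1)^2/4\rfloor+1$ | $\binom c2+1$ |
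| **F+(DR)**, **G** | $n+1$ | $c$ |

*Fig. 1. Worst-case sizes of smallest countermodels. Each entry is attained for every $n\ge0$, respectively every $c\ge1$.*

The additive bounds come from letting the falsifying worlds share the other worlds. For **E** and **F** we count the shared worlds by a triangle-free graph. For **F+(CM)** transitivity restricts sharing, and we use a greedily chosen trunk with branches. The bound for **G** is essentially that of [3], and our contribution there is its extension to interval orders. We give two applications.

**Limits of semantical characterizations.** No class of preference models characterizing **E**, **F** or **F+(CM)** has countermodels of subquadratic size.

**Complexity and countermodel search.** Theoremhood in **F+(DR)** is co-NP-complete. For all five logics, Fig. 1 gives the exact point at which a search through models of increasing size may stop.

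## 2 Preliminaries

Formulas are built from propositional variables with $\neg$, $\wedge$, $\Box$ and $\bigcirc(\cdot\mid\cdot)$. Other Boolean connectives are abbreviations. The length $|\varphi|$ is the number of symbols in $\varphi$. A *modal subformula* is one of the form $\Box\beta$ or $\bigcirc(\gamma\mid\alpha)$. In the latter case $\alpha$ is a *condition* of $\varphi$.

**Definition 2.1.** A *preference model* $M=\langle W,\succeq,\mathbb V\rangle$ consists of a non-empty set of worlds, a binary relation on it, and a valuation. We write $u\succ w$, and call $u$ *better than* or *above* $w$, if $u\succeq w$ and $w\not\succeq u$. A world is *$\alpha$-maximal* if it satisfies $\alpha$ and no better world does. The Boolean connectives are classical, $\Box\beta$ is true if all worlds satisfy $\beta$, and $\bigcirc(\gamma\mid\alpha)$ is true if all $\alpha$-maximal worlds satisfy $\gamma$.

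Only $\succ$ matters for satisfaction. An asymmetric relation is its own strict part, so we often specify a model by giving an asymmetric $\succ$.

A model is *limited* if every formula $\alpha$ satisfiable in it has an $\alpha$-maximal world. It is *smooth* if, for every $\alpha$, each $\alpha$-world is $\alpha$-maximal or lies below an $\alpha$-maximal world. Smooth models are limited. A finite model is limited if $\succ$ is acyclic, and smooth if $\succ$ is transitive (follow an ascending path of $\alpha$-worlds to its end).

The relation $\succeq$ is an *interval order* if it is reflexive and $x\succeq y$, $x'\succeq y'$ together imply $x\succeq y'$ or $x'\succeq y$. Total preorders are interval orders. Interval orders are total, so contraposition gives
$$x\succ y\ \text{ and }\ x'\succ y'\quad\Longrightarrow\quad x\succ y'\ \text{ or }\ x'\succ y. \tag{1}$$
Taking $x'=y$ shows that $\succ$ is transitive.

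We use the semantical descriptions of the logics [9, 10, 11] as definitions:

- **E**-models are all preference models.
- **F**-models are the limited models.
- **F+(CM)**-models are the smooth models with transitive $\succeq$.
- **F+(DR)**-models are the limited models in which $\succeq$ is an interval order.
- **G**-models are the smooth models with transitive and total $\succeq$.

An *$\mathcal L$-countermodel* for $\varphi$ is an $\mathcal L$-model with a world falsifying $\varphi$. The theorems of $\mathcal L$ are the formulas without one. For a non-theorem, $\mathrm{size}_{\mathcal L}(\varphi)$ is the least number of worlds in an $\mathcal L$-countermodel.

Let $n$ and $c$ be the numbers of distinct modal subformulas and distinct conditions of $\varphi$. Given a countermodel $M$, let $p$, $q$ and $b$ count the subformulas of $\varphi$ that are, respectively, true obligations, false obligations and false boxes in $M$. Thus $p+q+b\le n$. Put $f=1+b+q$.

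**Theorem 2.2 (Main theorem).** *Let $\mathcal L$ be a logic from Fig. 1.*

1. *If $M$ is an $\mathcal L$-countermodel for $\varphi$, then $\mathrm{size}_{\mathcal L}(\varphi)\le N_{\mathcal L}(n)$ and $\mathrm{size}_{\mathcal L}(\varphi)\le f+A_{\mathcal L}(c)$.*
2. *The first bound is attained for every $n\ge0$, and the second for every $c\ge1$.*
3. *The maximum of $\mathrm{size}_{\mathcal L}(\varphi)$ over non-theorems of length at most $\ell$ is $\Theta(\ell^2)$ for **E**, **F** and **F+(CM)**, and $\Theta(\ell)$ for **F+(DR)** and **G**.*

Section 3 proves part 1, and with it the upper bounds in part 3, since $n\le|\varphi|$. Section 4 proves the rest.

## 3 Small Model Constructions

Fix $\varphi$ and a countermodel $M$. Let $C$ be the set of conditions of $\varphi$, and let $P\subseteq C$ consist of the conditions of its true obligations. So $|P|\le\min\{p,c\}$. The conditions *satisfied* and *violated* by a world $w$ are
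$$\mathrm{Sat}(w)=\{\alpha\in C: M,w\models\alpha\},$$
$$\mathrm{Vio}(w)=\{\alpha\in P: M,w\models\alpha\wedge\neg\gamma\text{ for some true subformula }\bigcirc(\gamma\mid\alpha)\text{ of }\varphi\}.$$
Note that $\mathrm{Vio}(w)\subseteq\mathrm{Sat}(w)$, and that a world violating $\alpha$ lies below some $\alpha$-world of $M$.

Our models consist of *copies* of worlds of $M$. A copy inherits the valuation and the sets $\mathrm{Sat}$ and $\mathrm{Vio}$ of its prototype.

**Definition 3.1 (Witnesses).** The *witnesses* are the following $f$ distinct copies.

- There are $1+b$ *plain* witnesses: a copy of a world falsifying $\varphi$ and, for each false subformula $\Box\beta$, a copy of a world falsifying $\beta$.
- There are $q$ *guarded* witnesses: for each false subformula $\bigcirc(\gamma\mid\alpha)$, a copy $v$ of an $\alpha$-maximal world falsifying $\gamma$. Its *guard* is $g(v)=\alpha$.

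The next lemma is a variant of the rearrangement theorem of [11]. It asks for better worlds only where a condition is actually violated.

**Lemma 3.2.** *Let $M'$ be a model consisting of copies, including all witnesses, with strict relation $\succ'$. Suppose that*

- *(a) whenever $\alpha\in\mathrm{Vio}(w)$, some $u\succ'w$ has $\alpha\in\mathrm{Sat}(u)$;*
- *(b) if $v$ is a guarded witness, no $u\succ'v$ has $g(v)\in\mathrm{Sat}(u)$.*

*Then $M'$ is a countermodel for $\varphi$. This remains true if witnesses with the same prototype are identified.*

*Proof.* We show by induction that each copy agrees with its prototype on each subformula of $\varphi$. Variables, Boolean connectives and true boxes are immediate. A false box is refuted by its witness. A false obligation is also refuted by its witness, which remains maximal by (b). Finally, let $\bigcirc(\gamma\mid\alpha)$ be true in $M$. A world of $M'$ satisfying $\alpha\wedge\neg\gamma$ violates $\alpha$, so by (a) it is not $\alpha$-maximal. This completes the induction, and the witness for $\varphi$ falsifies $\varphi$ in $M'$. ∎

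We use two ways of finding the remaining worlds. The first serves the logics without transitivity.

**Definition 3.3 (Separation).** A *demand* is a pair $(g(v),\beta)$, where $v$ is a guarded witness and $\beta\in\mathrm{Vio}(v)$. A world *separates* a pair $(\alpha,\beta)$ if it satisfies $\beta$ but not $\alpha$.

Every demand $(g(v),\beta)$ is separated by a world of $M$, namely by any $\beta$-world above the prototype of $v$.

Given $Z\subseteq W$, take an inclusion-minimal finite $U\subseteq W$ such that each demand is separated by a member of $Z\cup U$. Every $u\in U$ then has a *private* demand, separated by $u$ and by no other member of $Z\cup U$. Choose one for each $u$. The chosen pairs are the arcs of a loopless digraph $\Gamma$ on $C$, which has exactly $|U|$ arcs.

This digraph is *irredundant*: for no arc $(\alpha,\beta)$ is there a directed path from $\alpha$ to $\beta$ avoiding that arc. Indeed, the owner of $(\alpha,\beta)$ would separate some arc of the path, and that arc is private to another world.

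The following count is folklore. It rests on Mantel's theorem [7] that a triangle-free graph on $s$ vertices has at most $\lfloor s^2/4\rfloor$ edges.

**Lemma 3.4.** *An irredundant digraph with $m$ vertices and $s$ strongly connected components has at most $2(m-s)+\lfloor s^2/4\rfloor$ arcs.*

*Proof.* A component with $k$ vertices contains a spanning in-tree and a spanning out-tree with a common root. Their at most $2(k-1)$ arcs connect it strongly, so it has no other arcs. Two components are joined by at most one arc, since all such arcs have the same direction and a second one would bypass the first. The digraph of components is acyclic, so a triangle in it would be transitive and would again give a bypass. Now apply Mantel's theorem. ∎

The second way uses the limit conditions. Taking maximal worlds of a disjunction of conditions is the idea behind the rays of [11].

**Definition 3.5 (Steps).** A *step from* $B\subseteq C$ is a world $z$ with $\mathrm{Vio}(z)\subseteq B$ and $\mathrm{Sat}(z)\not\subseteq B$. It *gains* the conditions in $\mathrm{Sat}(z)\setminus B$ and *leads to* $B\cup\mathrm{Sat}(z)$.

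**Lemma 3.6.** *Let $B\subseteq C$.*

1. *If $M$ is limited and some member of $P\setminus B$ is satisfiable in $M$, then some step from $B$ gains a member of $P$.*
2. *If $M$ is smooth, $v$ is a guarded witness and $\mathrm{Vio}(v)\not\subseteq B$, then some step from $B$ gains a member of $P$ and does not satisfy $g(v)$.*

*Proof.* Let $\delta=\bigvee(P\setminus B)$. For part 1, take a $\delta$-maximal world. It satisfies a member of $P\setminus B$ and, by maximality, violates none.

For part 2, the prototype $w$ of $v$ satisfies $g(v)\vee\delta$ and lies below a $\delta$-world. Smoothness gives a $(g(v)\vee\delta)$-maximal world $z\succ w$. Since $w$ is $g(v)$-maximal, $z$ does not satisfy $g(v)$. Hence $z$ satisfies a member of $P\setminus B$, and again it violates none. ∎

We will twice use the inequality
$$f+pq\ \le\ 1+(b+q)(p+1)\ \le\ 1+\lfloor(n+1)^2/4\rfloor. \tag{2}$$

### 3.1 Construction for Logic E

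Take $U$ and $\Gamma$ as above, with $Z=\emptyset$. Start with the witnesses and one further copy of each member of $U$. Call these further copies and the plain witnesses *free*. For every guarded witness $v$ and free world $x$, put
$$x\succ'v\ \text{ if }x\in U\text{ and }g(v)\notin\mathrm{Sat}(x),\qquad v\succ'x\ \text{ otherwise.}$$
This secures (a) and (b) at the guarded witnesses. Nothing else will be placed above them.

Call $\beta\in P$ *open* if some free world violates $\beta$ and has no $\beta$-world above it so far. We repair each open $\beta$ in one of two ways.

- If some guarded witness $v$ satisfies $\beta$, add a copy of $v$ below $v$ and above all free worlds.
- Otherwise, take a free world $x$ violating $\beta$ and add two copies $x',x''$ of it. Put $x\succ'x'\succ'x''$, and put $x''$ above all free worlds.

No transitive closure is taken, and the relation is asymmetric. Each added world lies below a world with the same prototype, so (a) now holds everywhere.

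Let $r(\beta)\in\{0,1,2\}$ be the number of worlds added for $\beta$, and let $d(\beta)$ be its in-degree in $\Gamma$. The model has $f+\sum_{\beta\in P}(d(\beta)+r(\beta))$ worlds.

**Lemma 3.7.** *An open condition $\beta$ has out-degree $0$ in $\Gamma$, and $d(\beta)+r(\beta)\le2$.*

*Proof.* If $\beta=g(v)$, then $v$ satisfies $\beta$ and is above every free $\beta$-world. So an open condition is not a guard and has out-degree $0$.

If $d(\beta)\ge1$, some guarded witness violates, and hence satisfies, $\beta$. In this case $r(\beta)\le1$.

It remains to exclude $d(\beta)\ge2$. Suppose $(g(v),\beta)$ and $(g(v'),\beta)$ are distinct arcs, where $v$ and $v'$ violate $\beta$, and let $u\ne u'$ be their owners. By privacy, the only free $\beta$-world above $v$ is $u$, and the only one above $v'$ is $u'$. So every free $\beta$-world is below $v$ or $v'$, and $\beta$ is not open. ∎

**Theorem 3.8.** *Theorem 2.2(1) holds for **E**.*

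*Proof.* Suppose there are $t$ open conditions, and deleting them from $\Gamma$ leaves $s$ strongly connected components. By Lemmas 3.4 and 3.7, the number of non-witnesses is at most
$$2t+2(c-t-s)+\lfloor s^2/4\rfloor=2(c-s)+\lfloor s^2/4\rfloor.$$
The function $2(c-s)+s^2/4$ is convex on $0\le s\le c$, so this is at most $\max\{2c,\lfloor c^2/4\rfloor\}$.

For the bound in $n$, note that $d(\beta)\le q$. If $q\ge2$, Lemma 3.7 gives $d(\beta)+r(\beta)\le q$ for all $\beta\in P$. The model then has at most $f+pq$ worlds, and (2) applies.

Let $q\le1$. Let $m=1+b+|U|$ be the number of free worlds, and let $k$ be the number of conditions with $r(\beta)=2$. These conditions have in-degree $0$, and all in-degrees are at most $1$. Hence $|U|+k\le p$ and $m+k\le n+1-q$.

There are now two countermodels to compare. Instead of making the repairs, we can extend each free world to a $3$-cycle of copies, which gives $q+3m$ worlds. Alternatively, we can make the repairs but let a single copy of the guarded witness serve all repairs of the first kind, which gives at most $2q+m+2k$ worlds. The smaller model has at most
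$$\tfrac14(q+3m)+\tfrac34(2q+m+2k)=\tfrac74q+\tfrac32(m+k)\le\tfrac32(n+1)+\tfrac14$$
worlds, and hence at most $\lfloor3(n+1)/2\rfloor$. ∎

### 3.2 Construction for Logic F

Let $M$ be limited. As in [11], a chain replaces the cycles. We choose the chain first and let it separate demands as well.

Start from $\emptyset$ and take the steps of Lemma 3.6(1) until every member of $P$ satisfiable in $M$ has been gained. Let $Z=\{z_1,\dots,z_m\}$ be these steps, in order. Then $m\le p$. Choose $U$ and $\Gamma$ for this $Z$.

The new model consists of the witnesses and one further copy of each member of $Z\cup U$. Its relation has three parts:

- $z_i\succ'z_j$ for $i<j$;
- every member of $Z$ is above every member of $U$ and every plain witness;
- $x\succ'v$ whenever $x\in Z\cup U$, $v$ is a guarded witness and $g(v)\notin\mathrm{Sat}(x)$.

**Theorem 3.9.** *Theorem 2.2(1) holds for **F**.*

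*Proof.* Condition (b) holds by construction. Condition (a) holds on $Z$ by the definition of a step. It holds on $U$ and at the plain witnesses because every satisfiable member of $P$ is satisfied in $Z$. It holds at the guarded witnesses because all demands are separated. The model is finite and acyclic, so it is an **F**-countermodel with $f+m+|U|$ worlds.

There are at most $pq$ demands, so this number is at most
$$b+(p+1)(q+1)\le(p+1)(q+b+1)\le\lfloor(n+2)^2/4\rfloor.$$

For the other bound we may assume $c\ge1$. Let $\Gamma$ have $s$ strongly connected components. No member of $Z$ separates an arc of $\Gamma$, so conditions in one component are satisfied by the same members of $Z$. Conditions gained at different steps therefore lie in different components, and $m\le s$. Lemma 3.4 gives
$$m+|U|\le 2c-s+\lfloor s^2/4\rfloor=2c-1+\lfloor(s-2)^2/4\rfloor.$$
The right side is non-decreasing for integers $s\ge1$. At $s=c$ it equals $c+\lfloor c^2/4\rfloor$. ∎

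### 3.3 Construction for Logic F+(CM)

Let $M$ be smooth. Under transitivity, a world can be placed above a guarded witness only if everything above that world avoids the guard too. We keep track of this by attaching a set $R(u)\subseteq C$, its *reach*, to each non-witness $u$.

The non-witnesses are added one at a time. A set $B\subseteq C$ is *available* if it is a union of reaches of worlds already added; in particular $\emptyset$ is available. To *perform* a step $z$ from an available set $B$ is to add a new copy of $z$ with reach $B\cup\mathrm{Sat}(z)$. A witness $v$ is *served* if some available set includes $\mathrm{Vio}(v)$ and, if $v$ is guarded, omits $g(v)$.

**Lemma 3.10.** *If all witnesses are served after $m$ steps have been performed, then $\varphi$ has an **F+(CM)**-countermodel with $f+m$ worlds.*

*Proof.* For non-witnesses put $u'\succ'u$ if $R(u')\subsetneq R(u)$. Put a non-witness $u$ above a witness $v$ if $v$ is plain or $g(v)\notin R(u)$. This is a finite strict partial order, so the model is transitive and smooth. Condition (b) holds because $\mathrm{Sat}(u)\subseteq R(u)$.

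By induction on the number of steps performed, each member of an available set $B$ is satisfied by a non-witness whose reach is included in $B$. This gives (a) at the served witnesses. It also gives (a) at a world $u$ added by a step from $B$, since $\mathrm{Vio}(u)\subseteq B\subsetneq R(u)$. ∎

**Lemma 3.11.** *All witnesses can be served by performing at most $\binom c2+1$ steps.*

*Proof.* We build a *trunk* of available sets $\emptyset=B_0\subsetneq B_1\subsetneq\dots\subsetneq B_h$. The set $B_k$ is the result of a step from $B_{k-1}$ that gains as few conditions as possible, say $t_k$. The trunk ends when there is no step from its last set.

As soon as $B_k$ is available, we build a *branch* for each $\alpha\in B_k\setminus B_{k-1}$. The branch starts at $B_{k-1}$ and performs successive steps not satisfying $\alpha$ for as long as there are any. Only then do we choose the next trunk step.

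This serves all witnesses. By Lemma 3.6(2), the last set of the branch for $\alpha$ serves all witnesses with guard $\alpha$. By Lemma 3.6(1), $B_h$ contains every satisfiable member of $P$. So $B_h$ serves the plain witnesses and those whose guard is outside $B_h$.

Consider a branch starting at $B_{k-1}$ with $l\ge1$ steps. Its first step gains at least $t_k$ conditions, each later step gains at least one, and $\alpha$ is never gained. Thus $|B_{k-1}|+t_k+(l-1)\le c-1$, that is,
$$l\le c-|B_k|. \tag{3}$$

Charge to stage $k$ its $t_k$ branches and the trunk step from $B_k$, if there is one. We claim that this trunk step can be chosen so that the charge is at most
$$t_k(c-|B_k|)+\binom{t_k}2. \tag{4}$$
This follows from (3) if $t_k\ge2$, if some branch is shorter than $c-|B_k|$, or if the trunk ends at $B_k$.

In the remaining case $B_k=B_{k-1}\cup\{\alpha\}$, and the branch for $\alpha$ has exactly $c-|B_k|\ge1$ steps. Each of them must then gain exactly one condition. Let the first be $y$, gaining $\beta\ne\alpha$. Then $y$ is also a step from $B_k$, with the least possible gain, and we choose it as the next trunk step. It need not be performed again, because $B_{k+1}=B_k\cup R(y)$ is already available. This proves the claim.

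The number (4) counts the two-element subsets of $C\setminus B_{k-1}$ that meet $B_k$. No subset is counted at two stages, so the charges add up to at most $\binom c2$. Only the first trunk step has not been charged. ∎

**Theorem 3.12.** *Theorem 2.2(1) holds for **F+(CM)**.*

*Proof.* The bound in $c$ follows from Lemmas 3.10 and 3.11.

For the bound in $n$, serve each guarded witness by its own sequence of steps from $\emptyset$, using Lemma 3.6(2). Then prolong one of these sequences, or start one if $q=0$, using Lemma 3.6(1), until all satisfiable members of $P$ have been gained. This serves the plain witnesses.

Every step gains a member of $P$, so each sequence has at most $p$ steps. If $q\ge1$ we obtain at most $f+pq$ worlds, and (2) applies. If $q=0$ we obtain at most $f+p\le n+1\le\lfloor(n+1)^2/4\rfloor+1$. ∎

**Remark 3.13.** The bound in $n$ is a careful count of the separate chains used in [3] and [11]. The sharing in Lemma 3.11 is needed only for the additive bound. Neither argument uses transitivity of $M$.

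### 3.4 Construction for Logics G and F+(DR)

Let $M$ be limited, with $\succeq$ an interval order. Write ${\downarrow}\delta$ for the set of worlds lying below some $\delta$-world. By (1), the sets $\{w:u\succ w\}$ for $u\in W$ are linearly ordered by inclusion. Hence so are their unions ${\downarrow}\delta$. Moreover, a finite non-empty subset of ${\downarrow}\delta$ lies below a single $\delta$-world.

**Lemma 3.14.** *Let $\alpha\in P$, and let $X\subseteq{\downarrow}\alpha$ be finite and non-empty. There is an $\alpha$-world $u$ above all of $X$ such that ${\downarrow}\beta\supsetneq{\downarrow}\alpha$ for every $\beta\in\mathrm{Vio}(u)$.*

*Proof.* Let $\bigcirc(\gamma_i\mid\beta_i)$ range over the true obligations of $\varphi$ with ${\downarrow}\beta_i\subseteq{\downarrow}\alpha$. Put $\delta_i=\alpha\wedge\beta_i\wedge\neg\gamma_i$ and $\alpha'=\alpha\wedge\bigwedge_i\neg\delta_i$. The set ${\downarrow}\alpha$ is the union of the finitely many nested sets ${\downarrow}\alpha'$ and ${\downarrow}\delta_i$, so it equals one of them.

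Suppose ${\downarrow}\alpha={\downarrow}\delta_i$. This set is non-empty, so $\delta_i$ is satisfiable and has a maximal world $y$. Then $y\notin{\downarrow}\delta_i\supseteq{\downarrow}\beta_i$. So $y$ is $\beta_i$-maximal and falsifies $\gamma_i$, a contradiction.

Hence ${\downarrow}\alpha={\downarrow}\alpha'$, and any $\alpha'$-world above $X$ is as required. ∎

**Theorem 3.15.** *The restriction of $M$ to some set of at most $f+|P|$ worlds is a countermodel for $\varphi$. In particular, Theorem 2.2(1) holds for **F+(DR)** and **G**.*

*Proof.* List $P$ as $\alpha_1,\dots,\alpha_k$ with ${\downarrow}\alpha_1\subseteq\dots\subseteq{\downarrow}\alpha_k$. Begin by selecting the prototypes of the witnesses. At stage $i=1,\dots,k$, let $X$ be the set of selected worlds violating $\alpha_i$. If $X\neq\emptyset$, also select a world given by Lemma 3.14 for $\alpha_i$ and $X$.

The world selected at stage $i$ violates only conditions $\alpha_j$ with $j>i$. So every violation is dealt with at a stage after its world has been selected, and the restriction satisfies (a). It inherits (b) from $M$, and Lemma 3.2 applies.

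Interval orders and total preorders are preserved by restriction. The restricted model is smooth because it is finite and $\succ$ is transitive. Finally, $f+|P|\le\min\{n+1,f+c\}$. ∎

## 4 Lower Bounds

We describe most of the extremal formulas by prescribing which kinds of worlds may exist.

**Definition 4.1 (Design).** A *design* consists of a finite index set $J$ and a finite set of *types* $\theta$, each with sets $\mathrm{Vio}(\theta)\subseteq\mathrm{Sat}(\theta)\subseteq J$. Types $w_0,\dots,w_b$ are marked as *plain*. Another $q$ types $v$ are marked as *guarded*, each with a guard $g(v)\in\mathrm{Sat}(v)\setminus\mathrm{Vio}(v)$. Every index must be a guard or belong to $J^+=\bigcup_\theta\mathrm{Vio}(\theta)$.

Choose satisfiable, pairwise exclusive and jointly exhaustive propositional formulas $\chi_\theta$. Every world of every model then has exactly one type. Put
$$\alpha_j=\bigvee_{\theta:\,j\in\mathrm{Sat}(\theta)}\chi_\theta,\qquad \gamma_j=\neg\bigvee_{\theta:\,j\in\mathrm{Vio}(\theta)}\chi_\theta,$$
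adding double negations if needed to make the $\alpha_j$ distinct. The *formula of the design* is
$$\neg\Big(\chi_{w_0}\wedge\bigwedge_{l=1}^b\neg\Box\neg\chi_{w_l}\wedge\bigwedge_{v\text{ guarded}}\neg\bigcirc(\neg\chi_v\mid\alpha_{g(v)})\wedge\bigwedge_{j\in J^+}\bigcirc(\gamma_j\mid\alpha_j)\Big).$$
Say that a world satisfies or violates an index if its type does. A model is a countermodel for this formula exactly when:

- (R1) every plain type occurs;
- (R2) for every guarded type $v$, some world of type $v$ has no better world satisfying $g(v)$;
- (R3) every world violating $j$ has a better world satisfying $j$.

If there is a countermodel, then $n=b+q+|J^+|$ and $c=|J|$, and every countermodel has $f=1+b+q$. From (R3) we also get:

- (R4) for $X\subseteq J$, a world maximal for $\bigvee_{j\in X}\alpha_j$ satisfies a member of $X$ and violates none.

### 4.1 Grids

Let $J$ be the disjoint union of $I$ and $K$, with $|I|=q\ge1$ and $|K|=m$. Fig. 2 defines three designs, where $i\in I$ and $k\in K$. In each of them $w_0$ is the only plain type, and $v_i$ is guarded by $i$. For $\mathcal D_3$ we require $m\ge1$.

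| Type | Sat | Vio in $\mathcal D_1$ | Vio in $\mathcal D_2$ | Vio in $\mathcal D_3$ |
|---|---|---|---|---|
| $w_0$ | $\emptyset$ | $\emptyset$ | $\emptyset$ | $\emptyset$ |
| $v_i$ | $J$ | $K$ | $K$ | $K$ |
| $u_{ik}$ | $(I\setminus\{i\})\cup\{k\}$ | $\emptyset$ | $\{k\}$ | $\{k\}$ |
| $z_k$ | $I\cup\{k\}$ | type absent | $\emptyset$ | $I$ |
| $y_i$ | $\{i\}$ | type absent | type absent | $\emptyset$ |

*Fig. 2. The grid designs.*

**Lemma 4.2.** *The formula of $\mathcal D_1$ has an **F+(CM)**-countermodel, and all types occur in each of its countermodels. The formulas of $\mathcal D_2$ and $\mathcal D_3$ have **F**-countermodels, and all types occur in each of their limited countermodels.*

*Proof.* Take one world of each type, and let $\succ$ consist exactly of those pairs $y_i\succ z_k$, $z_k\succ u_{ik}$ and $u_{ik}\succ v_i$ whose types are present. Then (R1)–(R3) hold. The relation is acyclic, and for $\mathcal D_1$ it is transitive.

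Conversely, $w_0$ and all $v_i$ occur in any countermodel. The world given by (R2) for $v_i$ has a better world that satisfies $k$ and not $i$. The only such type is $u_{ik}$. In a limited countermodel for $\mathcal D_2$ or $\mathcal D_3$, (R4) with $X=\{k\}$ forces the type $z_k$. For $\mathcal D_3$, (R4) with $X=K\cup\{i\}$ also forces $y_i$. ∎

### 4.2 A Staircase

For $c\ge2$, the design $\mathcal D_4$ has $J=\{1,\dots,c\}$ and the following types:

- the plain type $w_0$, with $\mathrm{Sat}=\mathrm{Vio}=\emptyset$;
- $v_i$ for $i\in J$, guarded by $i$, with $\mathrm{Sat}=J$ and $\mathrm{Vio}=J\setminus\{i\}$;
- $u_{ik}$ for $1\le i<k\le c$, with $\mathrm{Sat}=\{1,\dots,k\}\setminus\{i\}$ and $\mathrm{Vio}=\mathrm{Sat}\setminus\{k\}$;
- $z$, with $\mathrm{Sat}=\{1\}$ and $\mathrm{Vio}=\emptyset$.

**Lemma 4.3.** *The formula of $\mathcal D_4$ has an **F+(CM)**-countermodel, and all types occur in each of its smooth countermodels.*

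*Proof.* Take one world of each type. For $x,x'$ among $z$ and the $u_{ik}$, put $x'\succ x$ if $\mathrm{Sat}(x')\subsetneq\mathrm{Sat}(x)$, and put $x\succ v_i$ if $i\notin\mathrm{Sat}(x)$. This is a strict partial order satisfying (R1) and (R2).

For $j\ne i$, let $x_{ij}$ be $u_{ij}$ if $j>i$, $u_{1j}$ if $1<j<i$, and $z$ if $j=1$. Then $j\in\mathrm{Sat}(x_{ij})\subseteq\{1,\dots,j\}\setminus\{i\}$. So $x_{ij}$ is above $v_i$ and above every $u_{ik}$ with $k>j$. This gives (R3).

Now take a smooth countermodel, the world given by (R2) for $v_i$, and $k\ne i$. This world is not $\alpha_k$-maximal, so there is an $\alpha_k$-maximal world above it. The type of the latter has $k\in\mathrm{Sat}\setminus\mathrm{Vio}$ and $i\notin\mathrm{Sat}$. For $k>i$ it must be $u_{ik}$. For $(i,k)=(2,1)$ it must be $z$. ∎

### 4.3 Sharpness of the Bounds

Two simple designs complete the list.

The design $\mathcal D_5$ has only the plain types $w_0,\dots,w_b$, and $J=\{0,\dots,k-1\}$ with $k\le b+1$. Put $\mathrm{Sat}(w_j)=\mathrm{Vio}(w_j)=\{j\}\cap J$. By (R3) and asymmetry, each $w_j$ with $j<k$ occurs at least three times in a countermodel. A $3$-cycle for each such type suffices. So the formula has $\mathrm{size}_{\mathbf E}=b+1+2k$.

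The design $\mathcal D_6$ has a plain type $w_0$ with $\mathrm{Sat}=\mathrm{Vio}=J$, and types $z_j$ for $j\in J$ with $\mathrm{Sat}=\{j\}$ and $\mathrm{Vio}=\emptyset$. By (R4), all types occur in every limited countermodel. Any reflexive linear order on the types with $w_0$ worst is a **G**-countermodel.

*Proof of Theorem 2.2(2).* In view of part 1, it suffices to reach each value from below. For $n=0$ all values are $1$. For $n\ge1$, take the grids with $q=\lceil n/2\rceil$ and $m=\lfloor n/2\rfloor$.

- $\mathcal D_1$ needs $1+q(m+1)=\lfloor(n+1)^2/4\rfloor+1$ worlds in **E** and in **F+(CM)**.
- $\mathcal D_5$ with $k=\lfloor(n+1)/2\rfloor$ and $b=n-k$ needs $\lfloor3(n+1)/2\rfloor$ worlds in **E**.
- $\mathcal D_2$ needs $(q+1)(m+1)=\lfloor(n+2)^2/4\rfloor$ worlds in **F**.
- $\mathcal D_6$ with $|J|=n$ needs $n+1$ worlds in **F+(DR)** and in **G**.

For $c\ge1$, take the grids with $q=\lceil c/2\rceil$ and $m=\lfloor c/2\rfloor$, and count the worlds beyond $f$.

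- In **E**, $\mathcal D_1$ needs $qm=\lfloor c^2/4\rfloor$ of them, and $\mathcal D_5$ with $k=b+1=c$ needs $2c$.
- In **F**, for $c\ge2$, $\mathcal D_3$ needs $qm+m+q=\lfloor c^2/4\rfloor+c$.
- In **F+(CM)**, for $c\ge2$, $\mathcal D_4$ needs $\binom c2+1$.
- $\mathcal D_6$ with $|J|=c$ needs $c$. This covers **F+(DR)** and **G**, and also the case $c=1$ for **F** and **F+(CM)**. ∎

The formula of a design may be long. For the bound in terms of length we express the grid succinctly. Put $\xi_i=x_i\wedge\neg x_{i+1}$ and $\eta_k=y_k\wedge\neg y_{k+1}$, where the $x_i$ and $y_k$ are now variables. With one more variable $s$, let
$$\sigma_m=\Box\bigwedge_{i=1}^m\big((x_{i+1}\to x_i)\wedge(y_{i+1}\to y_i)\big)\ \wedge\ \bigwedge_{k=1}^m\bigcirc(\neg s\mid s\vee\eta_k)\ \wedge\ \bigwedge_{i=1}^m\neg\bigcirc(\neg s\mid s\vee\neg\xi_i).$$

**Lemma 4.4.** *The formula $\neg\sigma_m$ has length $O(m)$ and has an **F+(CM)**-countermodel. Each of its countermodels contains $m^2$ worlds with pairwise different valuations.*

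*Proof.* Take worlds $v_i$ at which only $s$ is true, and worlds $u_{ik}$ at which exactly $x_1,\dots,x_i,y_1,\dots,y_k$ are true. The pairs $u_{ik}\succ v_i$ form a transitive relation, and $\sigma_m$ is true in the resulting model.

Conversely, suppose $\sigma_m$ is true in a model. For each $i$ there is an $(s\vee\neg\xi_i)$-maximal world $v$ satisfying $s$. For each $k$, this world is not $(s\vee\eta_k)$-maximal, so some $u\succ v$ satisfies $s\vee\eta_k$. By the maximality of $v$, the world $u$ satisfies $\neg s\wedge\xi_i$, and hence $\xi_i\wedge\eta_k$. The boxed conjunct makes these $m^2$ conjunctions pairwise exclusive. ∎

*Proof of Theorem 2.2(3).* Lemma 4.4 gives the lower bound for **E**, **F** and **F+(CM)**. For the other two logics, negate $\Box\bigwedge_{i=1}^m(x_{i+1}\to x_i)\wedge\bigwedge_{i=1}^m\neg\Box\neg\xi_i$. The result is a non-theorem of length $O(m)$ whose countermodels have at least $m$ worlds. ∎

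## 5 Applications

### 5.1 Limits of semantical characterizations

Each of these logics is characterized by several classes of models [9, 11]. Changing the class cannot remove the quadratic growth.

**Corollary 5.1.** *Let $\mathfrak M$ be any class of preference models whose valid formulas are all theorems of **F+(CM)**. There are formulas of length $O(m)$ that have countermodels in $\mathfrak M$, but none with fewer than $m^2$ worlds.*

*Proof.* By Lemma 4.4, $\neg\sigma_m$ is not a theorem of **F+(CM)**, so it fails in $\mathfrak M$. The lower bound in that lemma holds for all preference models. ∎

The exact values for **F+(CM)** also stay the same if its models are taken to be all smooth models. This follows from Remark 3.13, since the lower bounds never assume transitivity.

### 5.2 Complexity and countermodel search

The next result sharpens the decidability theorem of [10].

**Corollary 5.2.** *Theoremhood in **F+(DR)** is co-NP-complete. The same holds for validity in any non-empty class of **F+(DR)**-models defined by a universal first-order sentence about $\succeq$, such as the limited semiorders.*

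*Proof.* Universal sentences are preserved by restriction. By Theorem 3.15, a formula that is not valid has a countermodel in the class with at most $n+1$ worlds. We can guess such a model and check the formula and the conditions on $\succeq$ in polynomial time. Limitedness needs no check, since it is automatic for finite interval orders. For hardness, the class contains the reflexive one-world models with all valuations, so its valid propositional formulas are the classical tautologies. ∎

Finally, consider a procedure that tries models of increasing size, for instance through the propositional encodings of [11]. By Theorem 2.2 it may declare a formula a theorem once all sizes up to $N_{\mathcal L}(n)$ have failed. For no value of $n$ is a smaller threshold correct.

## Concluding remark

We have found the exact worst-case size of countermodels as a function of $n$, and the exact worst-case excess over $f$ as a function of $c$. The quadratic examples for the latter have $f$ proportional to $c$. We have not determined the exact worst case when $f$ and $c$ are both prescribed and $f$ is much smaller than $c$. All our results read "best" as maximal, and the corresponding values under optimality [8] remain to be worked out.
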